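\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\def\CC{{\mathbb C}}\def\QQ{{\mathbb Q}}\def\RR{{\mathbb R}}\def\ZZ{{\mathbb Z}}
\def\cA{{\mathcal A}}\def\cF{{\mathcal F}}\def\cT{{\mathcal T}}\def\cO{{\mathcal O}}
\def\cP{{\mathcal P}}\def\cX{{\mathcal X}}\def\cM{{\mathcal M}}
\def\cW{{\mathcal W}}\def\cU{{\mathcal U}}
\def\fn{{\mathfrak n}}\def\fm{{\mathfrak m}}\def\Mod{{\mathfrak{mod}}}
\def\bv{{\mathbf v}}\def\bk{{\mathbf k}}
\def\wh{\widehat}\def\wt{\widetilde}\def\ul{\underline}
\def\fr{{\mathrm{fr}}}\def\In{{\mathrm{in}}}\def\Out{{\mathrm{out}}}
\def\ep{{\epsilon}}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Rep}{Rep}
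\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\im}{im}\DeclareMathOperator{\coker}{coker}

\title{Quivers with divergent potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hua and Keller attach a sheaf of vanishing cycles to a quiver with an analytic potential. We remove the convergence hypothesis: every formal potential defines a canonical complex of mixed Hodge modules on the moduli stack of modules over its Jacobi algebra. We then prove that the complexes of a potential and of any iterated mutation agree on the whole stack of objects common to the module category and its tilt. Finally, we construct a formal potential for which a finite list of numerical Donaldson--Thomas invariants is shared by no analytic potential. So the formal theory cannot be obtained by replacing potentials with convergent ones.
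\end{abstract}

\section{Introduction}

The Donaldson--Thomas (DT) theory of a quiver with potential is built from the vanishing cycles of the trace of the potential. The potentials of cluster theory are formal series, because mutation \cite{DWZ} does not preserve finite sums, and the trace of a divergent series is not a function. Hua and Keller deal with this by restricting to \emph{analytic} potentials, whose coefficients grow at most exponentially in the length of the cycles. Their main theorem \cite[Theorem 1.1]{HK} attaches to an analytic potential a sheaf of vanishing cycles on the moduli stack of modules over its Jacobi algebra. It also shows that analytic potentials are stable under mutation and that nondegenerate ones exist. Each iterated mutation of such a potential therefore has a sheaf of its own.

This leaves three questions. Is convergence needed? Are the sheaves of different mutations related? Is anything lost by considering only analytic potentials? We answer all three.

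\paragraph{Vanishing cycles of formal potentials and their mutations}
Write $\Mod(Q,\Phi)$ for the moduli stack of finite dimensional modules over the formal Jacobi algebra of $(Q,\Phi)$.

\begin{theorem}[Theorem \ref{thm:sheaf}, Theorem \ref{thm:iterated}]\label{main}
Let $Q$ be a finite quiver and $\Phi$ an arbitrary formal potential.
\begin{enumerate}
\item[$(1)$] The stack $\Mod(Q,\Phi)$ carries a canonical complex of mixed Hodge modules with monodromy $\cP_\Phi$. In each dimension vector it is the restriction of the perverse sheaf of vanishing cycles of a regular function on a smooth stack. For analytic $\Phi$, its underlying complex is the sheaf of \cite{HK}.
\item[$(2)$] The complex $\cP_\Phi$ is functorial for formal right equivalences, and it does not change when a trivial quiver with potential is added.
\item[$(3)$] Suppose that $Q$ has no loops, and let $(Q',\Phi')$ be any iterated mutation of $(Q,\Phi)$. There is a composite of Keller--Yang equivalences which identifies the module category of $(Q',\Phi')$ with a tilt of that of $(Q,\Phi)$ at a torsion pair, and under which
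\[
\cP_\Phi\cong\cP_{\Phi'}
\]
on the open substack of all objects lying in both categories.
\end{enumerate}
\end{theorem}

We speak of a complex because, here as in \cite{HK}, restriction to the nilpotent representations need not preserve perversity. The one-loop quiver with zero potential is an example. Parts $(1)$ and $(2)$ extend the existence statements of \cite{HK} to all formal potentials. The rigidity statement extends as well. Indeed, a reduced potential with finite dimensional formal Jacobi algebra is determined up to right equivalence by this algebra and its class in the zeroth Hochschild homology \cite{HZ}, so these data determine $\cP_\Phi$. Part $(3)$ has no counterpart in \cite{HK}, where mutations are compared only through Euler characteristics.

\paragraph{Invariants which no analytic potential has}
The regular functions in part $(1)$ are chosen for one dimension vector at a time. One might hope to choose them all as traces of one polynomial or analytic potential. This fails already for Euler characteristics and finitely many dimension vectors.

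\begin{theorem}[Theorem \ref{thm:new}]\label{main2}
There exist a quiver $Q$ without loops or $2$-cycles, a formal potential $\Phi$ on $Q$ and finitely many numerical DT invariants of $\Phi$, in dimension vectors with entries $0$ and $1$, such that every potential on $Q$ with the same invariants fails to be analytic.
\end{theorem}

Let us indicate the closest earlier work. Kontsevich and Soibelman developed cohomological DT theory for polynomial potentials and studied a single mutation in that setting \cite{KS2}. Efimov applied this theory to quantum cluster algebras \cite{Ef}, and Davison put Hodge structures on the vanishing cycles of analytic potentials \cite{Da}. Motivic Milnor fibres of formal functions are used in \cite{KS1}. Berkovich constructed \'etale and complex analytic vanishing cycles for formal schemes \cite{Be1,Be2}. We instead realize a formal function as a slice of an equisingular algebraic family, in the spirit of \cite{BPR}. This gives the Hodge structure and lets us argue with algebraic functions throughout. The reflection functors used below, and their effect on stability, are those of Mou \cite{Mo}, and the tilting picture is Nagao's \cite{Na}.

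Theorem \ref{main}(3) concerns the torsion-free class of the tilt. We do not compare the complexes on the torsion class, which lies in the second category only after a shift. The potential in Theorem \ref{main2} is not claimed to be nondegenerate.

Section \ref{sec:prelim} fixes notation and lists the results we use. Section \ref{sec:formal} treats vanishing cycles of formal functions, and Section \ref{sec:sheaf} applies this to quivers. Mutations are studied in Section \ref{sec:mutation}. Section \ref{sec:new} proves Theorem \ref{main2}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Quivers with potentials.}
We work over $\CC$. A \emph{potential} on a finite quiver $Q$ is a possibly infinite linear combination of cycles of positive length, taken up to rotation. A \emph{module} over $(Q,\Phi)$ is a finite dimensional module over the formal Jacobi algebra, that is, a nilpotent representation of $Q$ annihilated by all cyclic derivatives $D_a\Phi$. The simple module at $i$ is $S_i$. Sheaves do not see nilpotent functions, so we give $\Mod(Q,\Phi)$ its reduced structure. For a dimension vector $\bv$, put
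\[
\cM_\bv(Q)=[\Rep_\bv(Q)/G_\bv],\qquad M_\bv(Q)=\Spec\cO(\Rep_\bv(Q))^{G_\bv}.
\]
The nilpotent representations form the fibre over the origin $0\in M_\bv(Q)$.

\paragraph{Vanishing cycles.}
We use mixed Hodge modules \cite{Sa} and their extension to stacks \cite{Tu}. A morphism of bounded complexes is invertible if it is so on the stalks of the underlying $\QQ$-complexes. For a regular function $F$, the functor $\phi_F$ is normalized by the triangle $\phi_FK\to K|_{F=0}\to\psi_FK$. It comes with the semisimple part of the monodromy and the logarithm of the unipotent part. All our isomorphisms respect these.

Let $i$ and $j$ be the inclusions of $\{F=0\}$ and $\{F\neq0\}$. Then $\psi_FK$ is the colimit of the complexes $i^*j_*(j^*K\otimes F^*L)$, where $L$ runs through the products of Kummer and logarithmic variations on $\CC^\times$. So every morphism $g$ has a \emph{base change map}
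\[
g^*\phi_F\to\phi_{F\circ g}\,g^*,
\]
compatible with composition and invertible for smooth $g$. Vanishing cycles also commute with proper direct images, compatibly with base change. The same properties hold for constructible complexes and holomorphic functions. In that setting we use the Thom--Sebastiani theorem \cite{Ma}: on $\{F_1=F_2=0\}$, we have $\phi_{F_1+F_2}(K_1\boxtimes K_2)\cong\phi_{F_1}K_1\boxtimes\phi_{F_2}K_2$.

\paragraph{Approximation and resolution.}
Let $\wh A$ be the completion of a finitely generated $\CC$-algebra $A$ at a maximal ideal. By Popescu's theorem \cite{Po}, $\wh A$ is a filtered colimit of smooth $A$-algebras. By Artin's theorem \cite{Ar}, a formal solution of analytic equations over an analytic local ring can be approximated to any order by convergent solutions. By Hironaka's theorem \cite{Hi}, a divisor on a regular scheme of finite type over $\wh A$ has a projective log resolution.

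\section{Vanishing cycles of formal functions}\label{sec:formal}

\subsection{Algebraic models}

A \emph{chart} is a morphism $\cX=[X/G]\to M$, where $X$ is a smooth variety of pure dimension, $G$ is a linear algebraic group and $M=\Spec A$ is an affine variety with a base point $0$. Let $\wh A$ be the completion of $A$ at $0$ and $\fn$ its maximal ideal. A \emph{formal function} is an element $f\in\fn$. Let $X_0$ and $\cX_0$ be the fibres over $0$, and put $\wh X=X\times_M\Spec\wh A$. The scheme $\wh X$ is regular and has the same completed local rings as $X$ at the points of $X_0$. Points are always closed points.

\begin{definition}
A \emph{model} of $f$ is a smooth affine $M$-scheme $S$ with a regular function $F$ and an $M$-morphism $\sigma:\Spec\wh A\to S$ such that $\sigma^*F=f$.
\end{definition}

By Popescu's theorem, the models form a cofiltered category with limit $\Spec\wh A$. Hence any finite diagram of schemes of finite type over $\wh A$ descends to some model. Write $X_S=X\times_MS$, and identify $X_0$ with the fibre of $X_S$ over $s=\sigma(0)$. Put
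\[
\phi^S=(\phi_F\QQ_{\cX_S})|_{\cX_0}.
\]
A morphism of models $S'\to S$ gives a base change map $\phi^S\to\phi^{S'}$. These maps are not always invertible, but we shall see that they eventually are.

For $x\in X_0$, let $E_x\subset T_xX_S$ be the image of the tangent map of $\sigma:\wh X\to X_S$. Choose functions $y=(y_1,\dots,y_r)$ on $S$ for which $S\to M\times\CC^r$ is \'etale at $s$. Subtracting elements of $A$, we arrange that $\sigma^*y_j\in\fn^3$. We call such $y$ \emph{normal coordinates}. They identify the analytic germ of $X_S$ at $x$ with that of $X\times\CC^r$ at $(x,0)$, and
\begin{equation}\label{normal}
E_x=\ker dy,\qquad F|_{y=0}\equiv f \pmod{\fm_x^3}.
\end{equation}

\subsection{Equisingular models}

\begin{definition}\label{def:equi}
Let $(W,w)$ be a germ of complex manifold, $F$ a holomorphic function vanishing at $w$, and $E\subset T_wW$ a subspace. We call $F$ \emph{equisingular modulo $E$} if, after shrinking $W$, there is a proper map $\pi:Y\to W$ from a complex manifold such that
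\begin{enumerate}
\item[(a)] $\QQ_W\to R\pi_*\QQ_Y$ is split injective;
\item[(b)] near each $z\in\pi^{-1}(w)$, the function $F\circ\pi$ factors through a germ $p:Y\to\CC^n$ for which $(dp,d\pi):T_zY\to\CC^n\oplus T_wW/E$ is onto.
\end{enumerate}
A model is \emph{equisingular at $x\in X_0$} if $F$ is equisingular modulo $E_x$ on $(X_S,x)$. It is \emph{equisingular} if this holds at all $x\in X_0$.
\end{definition}

\begin{lemma}\label{lem:bc}
Let $F$ be equisingular modulo $E$. Let $g:(W',w')\to(W,w)$ be a map of germs of manifolds and $E'\subset T_{w'}W'$ a subspace with $dg(E')=E$. Then $F\circ g$ is equisingular modulo $E'$, and the base change map $(\phi_F\QQ)_w\to(\phi_{F\circ g}\QQ)_{w'}$ is invertible.
\end{lemma}

\begin{proof}
By (b), the maps $\pi$ and $g$ are transversal along the compact fibre over $w$. After shrinking $W'$, the space $Y'=Y\times_WW'$ is therefore a manifold. Let $\pi':Y'\to W'$ and $g':Y'\to Y$ be the projections. Condition (a) for $\pi'$ follows from proper base change.

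Given $u\in\CC^n$ and $\omega\in T_{w'}W'$, choose $\zeta\in T_zY$ with $dp(\zeta)=u$ and $d\pi(\zeta)\equiv dg(\omega)$ modulo $E$. Adding an element of $E'$ to $\omega$ makes this congruence an equality, and then $(\zeta,\omega)$ is tangent to $Y'$. So $p\circ g'$ satisfies (b).

In particular, $p$ and $p\circ g'$ are both submersions. Their base change maps are invertible, hence so is that of $g'$ for the constant sheaf, along $\pi'^{-1}(w')$. Taking proper direct images, we see that the base change map of $g$ is invertible at $w'$ for $R\pi_*\QQ_Y$. The same then holds for its direct summand $\QQ_W$.
\end{proof}

\begin{prop}\label{prop:exist}
Every formal function has an equisingular model.
\end{prop}

\begin{proof}
Let $n=\dim X$. Choose a log resolution $\wh Y\to\wh X$ of $f$, leaving untouched the components on which $f$ vanishes identically. It is an isomorphism over a dense open set $\wh U$ with dense preimage. The regular scheme $\wh Y$ has a finite affine open cover on each member of which
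\begin{equation}\label{monomial}
f=0\qquad\text{or}\qquad f=u\prod t_i^{m_i}.
\end{equation}
Here $u$ is a unit, $m_i>0$, and the $t_i$ vanishing at a point are part of a regular system of parameters there.

These data descend to a model $S$, which we may take of constant relative dimension $r$. We get a proper map $Y_1\to X_S$ which is an isomorphism over an open set $U$ with preimage $\wh U$, and equations \eqref{monomial} for $F$ on an open cover of $Y_1$. Let $Y$ be the reduced closure of $U$ in $Y_1$, and $\pi:Y\to X_S$ the projection. Then $Y$ has pure dimension $n+r$. Its pullback along $\sigma$ is a closed subscheme of the reduced scheme $\wh Y$ containing $\wh U$, so it equals $\wh Y$.

Let $x\in X_0$ and $z\in\pi^{-1}(x)$, and let $y$ be normal coordinates. Since $\wh\cO_{S,s}=\wh A[[y]]$, we have
\[
\wh\cO_{\wh Y,z}=\wh\cO_{Y,z}/(y_1-\sigma^*y_1,\dots,y_r-\sigma^*y_r).
\]
The left side is regular of dimension at most $n$. Choose functions $t$ on $Y$ near $z$ which give a regular system of parameters of it and include the $t_i$ vanishing at $z$. Then $t$ and $y$ generate the maximal ideal of $\cO_{Y,z}$, a ring of dimension $n+r$. So $Y$ is smooth at $z$, with coordinates $(t,y)$. As $F(z)=0$, the unit in \eqref{monomial} can be absorbed holomorphically into one of the vanishing $t_i$. Now $F$ depends only on $t$, and (b) holds with $p=t$.

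By properness, $Y$ is smooth over a neighbourhood of $x$. There $\pi$ is a proper bimeromorphic map of manifolds, and Poincar\'e duality gives (a).
\end{proof}

Let $[X'/G']\to\Spec A'$ be a second chart. A \emph{formal submersion} $h$ from it to $\cX$ consists of a local $\CC$-algebra map $\wh A\to\wh A'$, a homomorphism $G'\to G$, and a compatible equivariant morphism $\wh X'\to\wh X$ whose tangent map is onto at each point of $X'_0$. It induces a morphism $h_0:\cX'_0\to\cX_0$.

\begin{theorem}\label{thm:formal}
Let $f$ be a formal function on a chart.
\begin{enumerate}
\item[$(1)$] The system $(\phi^S)$ is eventually constant. Call its value $\wh\phi_f$. The map $\phi^S\to\wh\phi_f$ is invertible at every point at which $S$ is equisingular.
\item[$(2)$] A formal submersion $h$ induces a canonical isomorphism $h_0^*\wh\phi_f\cong\wh\phi_{h^*f}$, compatibly with composition.
\item[$(3)$] There is a regular function $f'$ on an \'etale neighbourhood $M'$ of $0\in M$ such that $\wh\phi_f\cong(\phi_{f'}\QQ_{\cX_{M'}})|_{\cX_0}$. Moreover, $\wh\phi_f$ vanishes at the points where $df\neq0$.
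\item[$(4)$] If $f$ converges, the $\QQ$-complex underlying $\wh\phi_f$ is the restriction to $\cX_0$ of the analytic vanishing cycles of $f$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) A morphism of models commutes with the sections $\sigma$, so it maps one space $E_x$ onto the other. Apply Lemma \ref{lem:bc} and Proposition \ref{prop:exist}. Note that the system $(\phi^S)$ does not depend on the presentation of $\cX$.

(2) Let $S$ be an equisingular model of $f$. The morphisms $\Spec\wh A'\to S$ and $\wh X'\to X$ descend to a model $(S',F',\sigma')$ of $h^*f$, which we may take equisingular. This gives an equivariant morphism $g:X'_{S'}\to X_S$ with $F\circ g=F'$ and $g\circ\sigma'=\sigma\circ h$. The last equation shows that $dg(E_{x'})=E_{h(x')}$ for $x'\in X'_0$. By Lemma \ref{lem:bc}, the base change map $h_0^*\phi^S\to\phi^{S'}$ is invertible. Any two descents agree on a finer model. This gives independence of the choices and compatibility with composition.

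(3) Take for $M'$ a neighbourhood of $s$ in $\{y=0\}\subset S$, and put $f'=F|_{M'}$. Apply Lemma \ref{lem:bc} to $X_{M'}\to X_S$, with $E'$ the whole tangent space. The second assertion follows from \eqref{normal}.

(4) The analytic equation $F(m,y(m))=f(m)$ on $(M,0)$ has the formal solution $\sigma^*y$. By Artin's theorem it has a convergent solution in $\fn^2$. Its graph maps an analytic neighbourhood of $\cX_0$ in $\cX$ to $\cX_S$, and Lemma \ref{lem:bc} applies as in (3).
\end{proof}

\subsection{Elimination of hyperbolic variables}

The next statement is a formal version of dimensional reduction \cite{KS2} and of stabilization \cite{BBDJS}. It is the source of all our comparisons between different quivers.

\begin{prop}\label{prop:hyp}
Let $[X/G]\to M$ and $[B/G]\to\ul M$ be charts with formal functions $f$ and $\ul f$, and let $M\to\ul M$ be a pointed morphism. Let $Z\subset X$ be a smooth closed $G$-stable subvariety of codimension $c$, and $q:Z\to B$ a smooth equivariant morphism over $\ul M$. Assume that $f$ and $\ul f$ agree on $\wh Z$.

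Let $C\subset Z_0$ be a locally closed $G$-stable set of critical points of $f$ on $\wh X$. Assume that at each $x\in C$ the Hessian of $f$ induces a surjection $\ker dq\to(T_xX/T_xZ)^*$. Then, on $[C/G]$,
\[
\wh\phi_f\cong q^*\wh\phi_{\ul f}\,[-2c](-c).
\]
\end{prop}

\begin{proof}
Let $(T,\ul F)$ be an equisingular model of $\ul f$, with normal coordinates $y$. Since $\wh A$ is flat over $A$, we can write $f-\ul f=\sum_{j=1}^n\wh a_ja_j$, where $\wh a_j\in\wh A$ and the $a_j\in A$ vanish on $Z$. Define a model of $f$ by
\[
S=(T\times_{\ul M}M)\times\CC^n,\qquad F=\ul F+\sum t_ja_j,\qquad \sigma^*t_j=\wh a_j,
\]
and complete $y$ to normal coordinates $(y,y')$ on $S$. The function $F|_{Z_S}$ is the pullback of $\ul F$ along the smooth map $Z_S\to B_T$. Let $j$ be the inclusion of the complement of $Z_S$ in $X_S$. Applying $\phi_F$ to the Gysin triangle
\[
\QQ_{Z_S}[-2c](-c)\to\QQ_{X_S}\to j_*\QQ
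\]
gives a morphism $q^*\wh\phi_{\ul f}[-2c](-c)\to\phi^S$ on $[Z_0/G]$. It remains to show that, at each $x\in C$, the model $S$ is equisingular and $\phi_F(j_*\QQ)$ vanishes.

Choose coordinates $(b,\xi,w)$ on $X$ at $x$ with $Z=\{w=0\}$ and $q(b,\xi)=b$. Then $F=\ul F(b,y)+\sum_{i=1}^cu_iw_i$ for holomorphic functions $u_i$. By \eqref{normal} and the assumptions on $C$, we have $u(x)=0$, and $\partial u/\partial\xi$ has rank $c$ at $x$. So the $u_i$ can replace $c$ of the coordinates $\xi$. In the new coordinates, $F$ is the sum of $\ul F(b,y)$ and $u\cdot w$ in separate variables. Take the product of a map $\pi$ as in Definition \ref{def:equi} for $\ul F$ with the identity in all other variables, and replace each $p$ by $(p,u,w)$. This shows that $F$ is equisingular modulo $\ker(dy,dy')=E_x$.

By the Thom--Sebastiani theorem, it suffices to prove the vanishing for $u\cdot w$ at the origin of $\CC^{2c}$. There it says that the inclusion of the Milnor fibre into the part of a small ball where $w\neq0$ is an isomorphism in cohomology. This holds because $w/|w|$ is a homotopy equivalence from each of the two spaces to $S^{2c-1}$.
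\end{proof}

\section{The Donaldson--Thomas complex of a formal potential}\label{sec:sheaf}

The trace $\Phi_\bv$ of a potential $\Phi$ is a formal function on the chart $\cM_\bv(Q)\to M_\bv(Q)$. Its differential at a nilpotent representation $V$ sends $(\dot a)$ to $\sum_a\tr(\dot a\cdot D_a\Phi(V))$. By Theorem \ref{thm:formal}(3), the complex $\wh\phi_{\Phi_\bv}$ is therefore supported on $\Mod(Q,\Phi)$. In dimension vector $\bv$ we define
\[
\cP_\Phi=\wh\phi_{\Phi_\bv}[d](\lfloor d/2\rfloor),\qquad d=\dim\cM_\bv(Q).
\]
With this normalization, Proposition \ref{prop:hyp} identifies two complexes $\cP$ as soon as the dimensions of the two stacks of representations differ by $2c$.

\begin{theorem}\label{thm:sheaf}
The complex $\cP_\Phi$ has properties $(1)$ and $(2)$ of Theorem \ref{main}.
\end{theorem}

\begin{proof}
If $\Phi$ is analytic, then $\Phi_\bv$ converges near $0\in M_\bv(Q)$ by \cite[Lemma 2.15]{To}. The sheaf of \cite{HK} is defined as the restriction of its perverse sheaf of vanishing cycles to $\Mod(Q,\Phi)$. So (1) follows from Theorem \ref{thm:formal}(3) and (4).

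Let $H:\wh{\CC Q}\to\wh{\CC Q'}$ be a right equivalence taking $\Phi$ to $\Phi'$. Put $X=\Rep_\bv(Q)$ and $X'=\Rep_\bv(Q')$, with invariant rings $A$ and $A'$. The equivariant matrix valued polynomial functions on $X'$ form a finitely generated graded $A'$-module. Hence every element of $\wh{\CC Q'}$ defines a matrix with entries in $\cO(X')\otimes_{A'}\wh A'$. The matrices $H(a)$, $a\in Q_1$, define an equivariant morphism $\wh X'\to X$, and taking invariants gives a local homomorphism $\wh A\to\wh A'$. We obtain a morphism $\wh X'\to\wh X$ pulling $\Phi_\bv$ back to $\Phi'_\bv$. The construction respects composition, so this is an isomorphism, and Theorem \ref{thm:formal}(2) applies.

Finally, a trivial quiver with potential is, up to right equivalence, a union of pairs of opposite arrows $y_i,z_i$ with potential $\sum y_iz_i$ \cite{DWZ}. Apply Proposition \ref{prop:hyp} to $\Phi+\sum y_iz_i$, with $Z=\{z_i=0\text{ for all }i\}$ and $q$ the map forgetting the $y_i$. The dimensions differ by $2c$.
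\end{proof}

\section{Mutation and invariance of the Donaldson--Thomas complex}\label{sec:mutation}

In this section quivers have no loops.

\subsection{One mutation}

Let $k$ be a vertex lying on no $2$-cycle. For a representation $V$, let $V_\In$ be the direct sum of the spaces at the sources of the arrows ending at $k$. Define $V_\Out$ similarly from the arrows starting at $k$. The arrows at $k$ give maps $\beta:V_\In\to V_k$ and $\alpha:V_k\to V_\Out$.

Let $(\wt Q,\wt\Phi)$ be the premutation at $k$ \cite{DWZ}, and let $\ul Q$ be $\wt Q$ with $k$ deleted. In a representation $V'$ of $\wt Q$, the maps $\alpha,\beta$ are replaced by
\[
m:V_\In\to V_\Out,\qquad\alpha^*:V_\Out\to V'_k,\qquad\beta^*:V'_k\to V_\In.
\]
There is a potential $\ul\Phi$ on $\ul Q$ which becomes $\Phi$ on setting $m=\alpha\beta$, and $\tr\wt\Phi=\tr\ul\Phi+\tr(m\beta^*\alpha^*)$. Let $\gamma:V_\Out\to V_\In$ be the cyclic derivative of $\ul\Phi$ with respect to $m$. It has no constant term. Besides the derivatives of $\ul\Phi$ along the unchanged arrows, the Jacobi relations are
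\begin{equation}\label{relations}
\beta\gamma=0=\gamma\alpha\quad\text{for }\Phi,\qquad
m\beta^*=0=\alpha^*m,\quad\beta^*\alpha^*=-\gamma\quad\text{for }\wt\Phi.
\end{equation}
Extending a module $V$ by $S_k$, in either order, changes neither $\alpha\beta$ nor $\gamma$. It follows that
\begin{equation}\label{ext}
\Hom(S_k,V)=\ker\alpha,\quad\Ext^1(S_k,V)=\ker\gamma/\im\alpha,\quad\Ext^1(V,S_k)=(\ker\beta/\im\gamma)^*.
\end{equation}

We define two reflections $R^\pm$. Both keep the spaces $V_i$ for $i\neq k$ and set $m=\alpha\beta$.
\begin{itemize}
\item If $\beta$ is onto, then $R^-V$ has $V'_k=\ker\beta$, with $\beta^*$ the inclusion and $\alpha^*$ induced by $-\gamma$.
\item If $\alpha$ is injective, then $R^+V$ has $V'_k=\coker\alpha$, with $\alpha^*$ the projection and $\beta^*$ induced by $-\gamma$.
\end{itemize}

\begin{prop}\label{prop:one}
The functor $R^-$ is an exact equivalence from the modules over $(Q,\Phi)$ without quotient $S_k$ to the modules over $(\wt Q,\wt\Phi)$ without submodule $S_k$. It is an isomorphism of the corresponding open substacks, and it identifies $\cP_\Phi$ with $\cP_{\wt\Phi}$. The same holds for $R^+$, with quotients and submodules exchanged.
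\end{prop}

\begin{proof}
When $\beta^*$ is injective, put $V_k=\coker\beta^*$, let $\beta$ be the projection, and let $\alpha$ be induced by $m$. By \eqref{relations}, this is inverse to $R^-$. Both constructions are exact and work in families. They preserve nilpotency, since on both sides it is equivalent to nilpotency of the common representation of $\ul Q$.

Let $\bv'$ be the dimension vector corresponding to $\bv$, and let $X\subset\Rep_{\bv'}(\wt Q)$ be the open set where $\beta^*$ is injective. Then $Z=\{m\beta^*=0\}$ is smooth of codimension $c=\dim\Hom(V'_k,V_\Out)$. Let $q:Z\to B$ forget $\alpha^*$. It is a vector bundle of rank $c$. The cokernel construction identifies $[B/G_{\bv'}]$ with the open substack of $\cM_\bv(Q)$ where $\beta$ is onto, so the dimensions differ by $2c$.

Let $\ul M$ be the affine quotient for $\ul Q$, and put $\ul f=\tr\ul\Phi$. By Theorem \ref{thm:formal}(2), we have $\wh\phi_{\ul f}\cong\wh\phi_{\Phi_\bv}$ on the nilpotent locus of $[B/G_{\bv'}]$. The functions $\tr\wt\Phi$ and $\ul f$ agree on $\wh Z$, and the term $\tr(m\beta^*\alpha^*)$ pairs $\ker dq$ perfectly with the normal space of $Z$. Now apply Proposition \ref{prop:hyp}. The case of $R^+$ is symmetric, with $Z=\{\alpha^*m=0\}$.
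\end{proof}

The mutation $\mu_k(Q,\Phi)$ is obtained from $(\wt Q,\wt\Phi)$ by a \emph{splitting}, that is, a right equivalence followed by the removal of a trivial summand. We fix a splitting for each mutation and regard $R^\pm V$ as a module over $\mu_k(Q,\Phi)$. By Theorem \ref{thm:sheaf}, Proposition \ref{prop:one} remains valid.

\subsection{Stability and tilting}

For $\theta\in\RR^{Q_0}$, write $\theta(V)=\sum\theta_i\dim V_i$. Suppose that $\theta_k\neq0$, and let $R$ be the reflection with the sign of $\theta_k$. Define $\theta'=\mu_k\theta$ by $\theta'_k=-\theta_k$ and $\theta'_i=\theta_i+n_i\theta_k$ for $i\neq k$. Here $n_i$ counts the arrows $i\to k$ if $\theta_k<0$, and the arrows $k\to i$ if $\theta_k>0$. Then $\theta'(RV)=\theta(V)$. The following lemma underlies the mutation invariance of semistability proved in \cite{Mo}.

\begin{lemma}\label{lem:theta}
The submodules $N\subset V$ and $N'\subset RV$ give rise to the same families of subspaces $L=(L_i)_{i\neq k}$. For each such $L$, the maximum of $\theta(N)$ equals the maximum of $\theta'(N')$.
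\end{lemma}

\begin{proof}
On either side, $L$ extends to a submodule if and only if it is stable under the arrows of $\ul Q$. If $\theta_k<0$, the maxima are attained at $N_k=\beta(L_\In)$ and $N'_k=L_\In\cap\ker\beta$. If $\theta_k>0$, they are attained at $N_k=\alpha^{-1}(L_\Out)$ and $N'_k=\alpha^*(L_\Out)$. In both cases $N'=RN$.
\end{proof}

A module $V$ is \emph{$\theta$-semistable} if $\theta(V)=0$ and $\theta(N)\leq0$ for all submodules $N$. The semistable modules for $\theta$ and $\theta'$ lie in the domain and the range of $R$, respectively. So we obtain the mutation invariance of cohomological DT invariants.

\begin{corollary}
If $\theta_k\neq0$, the stack of $\theta$-semistable modules over $(Q,\Phi)$ is isomorphic to the stack of $\mu_k\theta$-semistable modules over $\mu_k(Q,\Phi)$, compatibly with the complexes $\cP$. In particular, the compactly supported cohomologies of these complexes agree as mixed Hodge structures with monodromy.
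\end{corollary}

Let $\cA$ be the module category of $(Q,\Phi)$. It is the standard heart of the finite dimensional derived category of the Ginzburg algebra. By \cite[Theorem 3.2]{KY}, the reflections extend to equivalences of these derived categories, with $R^\pm S_k=S_k[\pm1]$. Explicitly, the bimodule of \cite[Section 3]{KY} gives a functor which keeps $V_i$ for $i\neq k$ and replaces $V_k$ by the complex $V_\In\to V_k$ in degrees $0$ and $1$. This is $R^-$, and $R^+$ is its conjugate by vector space duality. The formulas defining these functors commute with extension by zero from a full subquiver containing $k$.

From now on, the coordinates of $\theta$ are linearly independent over $\QQ$. This property is preserved by $\mu_k$ and its inverse. The categories
\[
\cT_\theta=\{V\mid\theta(N)\leq\theta(V)\text{ for all }N\subset V\},\qquad
\cF_\theta=\{V\mid\theta(N)\leq0\text{ for all }N\subset V\}
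\]
form a torsion pair in $\cA$ \cite{BKT}. Let $\cA_\theta$ be the tilted heart generated by $\cF_\theta$ and $\cT_\theta[-1]$. We have
\begin{equation}\label{heart}
R(\cA_\theta)=\cA_{\mu_k\theta}.
\end{equation}
Indeed, suppose that $\theta_k>0$. Then $\cF_\theta$ lies in the domain of $R^+$. Each $V\in\cT_\theta$ is an extension of $V/\ker\alpha$, which lies in $\cT_\theta$ and in the domain, by copies of $S_k$. Lemma \ref{lem:theta} and $R^+(S_k[-1])=S_k$ now give one inclusion, and nested hearts of bounded $t$-structures are equal. The case $\theta_k<0$ is dual.

\subsection{Iterated mutations}

Call a nonempty sequence of vertices $\bk=(k_1,\dots,k_l)$ \emph{admissible} if each $k_r$ lies on no $2$-cycle after the preceding mutations. For a nondegenerate potential, all sequences are admissible. Let $(Q',\Phi')=\mu_\bk(Q,\Phi)$, with module category $\cA'$. Choose $\theta$ such that all coordinates of $\mu_\bk\theta$ are negative. It determines a sign at each step. Let $\psi$ be the composite of the corresponding derived equivalences. By \eqref{heart},
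\[
\psi^{-1}(\cA')=\cA_\theta,\qquad\text{so that}\qquad\cA\cap\psi^{-1}(\cA')=\cF_\theta.
\]

\begin{theorem}\label{thm:iterated}
There is an open immersion $\iota$ from the stack of modules in $\cF_\theta$ to $\Mod(Q',\Phi')$ such that $\iota(V)\cong\psi(V)$ for all $V$ and $\iota^*\cP_{\Phi'}\cong\cP_\Phi$.
\end{theorem}

We cannot simply iterate Proposition \ref{prop:one} on all modules, since a reflection is defined only on an open substack. We use the principal framing of cluster theory, which keeps track of these substacks and gives an explicit description of the image.

\begin{proof}
Let $Q^\fr$ be obtained by adding a \emph{frozen} vertex $\bar i$ and an arrow $\bar i\to i$ for each $i\in Q_0$. Keep the potential and extend $\theta$ by zero. Assume for the moment that $\bk$ is admissible for $(Q^\fr,\Phi)$, and let $(Q^{\prime\fr},\Phi^{\prime\fr})$ be the result of the mutations.

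Deleting the frozen vertices commutes with premutation. Each chosen splitting lifts to the framed quiver: extend it by the identity on the arrows at frozen vertices, and then run the splitting algorithm of \cite[Section 4]{DWZ}, which now alters arrows only by paths meeting a frozen vertex. Thus deleting the frozen vertices from $(Q^{\prime\fr},\Phi^{\prime\fr})$ gives $(Q',\Phi')$, and the framed derived equivalence $\psi^\fr$ extends $\psi$.

Let $\cW$ be the category of modules $V$ over $(Q^\fr,\Phi)$ such that
\begin{itemize}
\item $\theta(N)\leq0$ for each submodule $N$ whose frozen part is zero;
\item $\theta(N)\leq\theta(V)$ for each submodule $N$ containing the frozen part of $V$.
\end{itemize}
Define such a category after each mutation, the last one being $\cW'$. These categories are closed under extensions and define open substacks. If $\theta_k>0$, the first condition forbids a submodule $S_k$. If $\theta_k<0$, the second forbids a quotient $S_k$. By Proposition \ref{prop:one} and Lemma \ref{lem:theta}, the functor $\psi^\fr$ therefore restricts to an exact equivalence $\Theta:\cW\to\cW'$. It preserves frozen parts, is an isomorphism of stacks and identifies the complexes $\cP$. By the choice of $\theta$, the category $\cW'$ consists of all modules generated by their frozen part.

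\emph{Step 1: the frozen vertices.}
The frozen vertices of $Q^\fr$ are sources. So every $V\in\cW$ projects onto its frozen part $W$, viewed as a semisimple module. Apply $\Theta$ to this projection for $V=\Theta^{-1}S_{\bar i}$. We get a map $S_{\bar i}\to\Theta S_{\bar i}$ which is bijective on frozen parts. It is onto because $\Theta S_{\bar i}\in\cW'$, so $\Theta S_{\bar i}\cong S_{\bar i}$. Hence every module in $\cW'$ also projects onto its semisimple frozen part. In other words,
\begin{equation}\label{zero}
\text{arrows ending at a frozen vertex act by zero on all modules in }\cW'.
\end{equation}
Suppose that $Q^{\prime\fr}$ had a path $\bar i\to\bar j$ or $\bar i\to j\to\bar i$. The uniserial representation along this path satisfies the Jacobi relations, because $\Phi^{\prime\fr}$ is reduced and there are no loops. It lies in $\cW'$ and contradicts \eqref{zero}. So no arrow joins two frozen vertices, and no frozen vertex lies on a $2$-cycle. (These facts are closely related to sign coherence; compare \cite{Na}.) Applying this to the initial segments of $\bk$, each with its own $\theta$, shows by induction that $\bk$ is admissible for $(Q^\fr,\Phi)$.

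\emph{Step 2: the open immersion.}
Let $\cU\subset\cW$ and $\cU'\subset\cW'$ be defined by
\[
\Hom(S_{\bar i},V)=\Ext^1(S_{\bar i},V)=0\quad\text{for all }i.
\]
Then $\Theta(\cU)=\cU'$. By \eqref{ext}, a module lies in $\cU$ if and only if its framing maps are bijective and its unfrozen part lies in $\cF_\theta$. The representations of $Q^\fr$ with bijective framing maps form an open substack isomorphic to the stack of representations of $Q$. So the stack of $\cU$, with its complex $\cP$, is the stack of $\cF_\theta$ with $\cP_\Phi$.

Now let $V\in\cW'$, with frozen part $W$ and unfrozen part $N$. Write
\[
W_i\xrightarrow{\alpha_i}V_{\Out,i}\xrightarrow{\gamma_i}V_{\In,i}\xrightarrow{\beta_i}W_i
\]
for the maps at $\bar i$. By \eqref{zero}, we have $\beta_i=0$, the space $N$ is a module over $(Q',\Phi')$, and $\gamma_i$ depends only on $N$. The functor $\Ext^1(-,S_{\bar i})$ vanishes on $\cW$, hence on $\cW'$. So $\gamma_i$ is onto by \eqref{ext}. Moreover, $V$ lies in $\cU'$ exactly when each $\alpha_i$ identifies $W_i$ with $\ker\gamma_i$.

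Conversely, let $N$ be any module over $(Q',\Phi')$. Setting $W_i=\ker\gamma_i$ and $\beta_i=0$ gives a module over $(Q^{\prime\fr},\Phi^{\prime\fr})$, by \eqref{relations}. Hence $V\mapsto N$ identifies the stack of $\cU'$ with the open substack of $\Mod(Q',\Phi')$ on which the $\gamma_i$ are onto and the components of their kernels generate $N$. This defines $\iota$. Applying $\psi^\fr$ to the sequence $0\to V^0\to V\to W\to0$, where $V\in\cU$ has unfrozen part $V^0$, shows that $\iota(V^0)\cong\psi(V^0)$.

\emph{Step 3: the complexes.}
Apply Proposition \ref{prop:hyp} to the representations of $Q^{\prime\fr}$. Take $Z=\{\beta_i=0\text{ for all }i\}$, let $q$ forget the $\alpha_i$, and let $C$ be the locus of $\cU'$. The traces of $\Phi^{\prime\fr}$ and $\Phi'$ agree on $\wh Z$. The Hessian pairing is $\sum_i\tr(\dot\beta_i\gamma_i\dot\alpha_i)$, and it has the required surjectivity because the $\gamma_i$ are onto. Put $w_i=\dim W_i=\dim V_{\Out,i}-\dim V_{\In,i}$. The dimensions of the two stacks of representations differ by
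\[
\sum_iw_i(\dim V_{\Out,i}+\dim V_{\In,i}-w_i)=2\sum_iw_i\dim V_{\In,i}=2c.
\]
So on $\cU'$ the complex $\cP_{\Phi^{\prime\fr}}$ is the pullback of $\cP_{\Phi'}$. Together with Step 2, this proves the theorem.
\end{proof}

\section{Donaldson--Thomas invariants which force divergence}\label{sec:new}

Let $\nu_\Phi(V)$ be the Euler characteristic of the stalk of $\cP_\Phi$ at $V$. For analytic $\Phi$, this is the Behrend function used in \cite{HK}. Suppose that all $\theta$-semistable representations of dimension vector $\bv$ are stable. The numerical invariant $DT_\Phi(\theta,\bv)$ is then the Euler characteristic of the moduli space of stable modules, weighted by $-\nu_\Phi$.

\begin{theorem}\label{thm:new}
There are a quiver $Q$ without loops or $2$-cycles, a potential $\Phi$ and finitely many such pairs $(\theta,\bv)$, with $\bv\in\{0,1\}^{Q_0}$, such that no analytic potential $\Psi$ on $Q$ satisfies $DT_\Psi(\theta,\bv)=DT_\Phi(\theta,\bv)$ for all of them.
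\end{theorem}

We first find conditions on formal diffeomorphisms of the line which force divergence. We then express these conditions through DT invariants.

\subsection{Formal diffeomorphisms}

The \emph{contact order} of a formal diffeomorphism $\kappa$ of $(\CC,0)$ is $\ord(\kappa(x)-x)$. It is invariant under conjugation, and it is infinite only for the identity. The divergence in the next lemma comes from an \'Ecalle--Voronin invariant. See \cite{IY} for these invariants and for the classical normal forms used in the proof.

\begin{lemma}\label{lem:diffeo}
There are four formal diffeomorphisms $\delta,\tau,\rho,\eta$ with real coefficients and finitely many group words in four letters such that no quadruple of convergent diffeomorphisms gives these words the same contact orders.
\end{lemma}

\begin{proof}
Put $\delta=2x$, $\tau=x/(1-x)$ and $\rho_\lambda=x(1-3\lambda x^3)^{-1/3}=x+\lambda x^4+\cdots$. Let $\rho=\rho_\lambda$ with $\lambda=60/N$, for a large integer $N$. Both $\tau\rho$ and $\tau$ equal $x+x^2+x^3$ modulo $x^4$. So they are formally conjugate, and there is a real $\eta$ with $\eta\tau\rho=\tau\eta$. Our words are
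\[
\tau,\quad\rho,\quad\delta^{-1}\tau\delta\tau^{-2},\quad\delta^{-1}\rho\delta\rho^{-8},\quad\eta\tau\rho\eta^{-1}\tau^{-1},\quad
\omega=[[\rho,\tau],\rho]^N\,[[[[\rho,\tau],\tau],\tau],\tau]^{-1}.
\]
The first two have contact orders $2$ and $4$, and the next three are the identity. The commutator of $x+ax^{m+1}+\cdots$ and $x+bx^{n+1}+\cdots$ is $x+(m-n)abx^{m+n+1}+\cdots$. For any $\lambda$, this gives
\begin{equation}\label{omega}
\omega=x+(2N\lambda^2-120\lambda)x^8+\cdots.
\end{equation}
For $\lambda=60/N$, the contact order of $\omega$ is thus larger than $8$.

Let $\delta',\tau',\rho',\eta'$ be convergent, with the same contact orders. The quadratic term of the third word shows that $\delta'$ has multiplier $2$. By Koenigs' theorem, a convergent change of coordinate gives $\delta'=2x$ and $\tau'=x+x^2+\cdots$. A series $\kappa=x+\sum_{n\geq m}a_nx^{n+1}$ with $\delta^{-1}\kappa\delta=\kappa^{2^m}$ is determined by $a_m$, because this equation expresses $(2^n-2^m)a_n$ through earlier coefficients. Hence $\tau'=\tau$ and $\rho'=\rho_{\lambda'}$ with $\lambda'\neq0$. By \eqref{omega}, we have $\lambda'=\lambda$. So $\eta'$ is a convergent conjugacy between $\tau\rho$ and $\tau$.

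In the coordinate $\zeta=-1/x$, we have $\tau(\zeta)=\zeta+1$ and $\tau\rho(\zeta)=\zeta+1+e(\zeta)$, where
\[
e(\zeta)=\zeta\big((1+3\lambda\zeta^{-3})^{1/3}-1\big)=\lambda\zeta^{-2}+O(\lambda^2|\zeta|^{-5})\qquad(|\zeta|\geq1).
\]
The sums $\sum_{n\in\ZZ}|\zeta+n|^{-2}$ are uniformly bounded for $\operatorname{Im}\zeta>2$. For small $\lambda$, induction on $|n|$ therefore shows that each such $\zeta$ has a two-sided orbit $(\zeta_n)$ under $\tau\rho$, holomorphic in $\zeta$, with $\zeta_n=\zeta+n+O(\lambda)$ uniformly. The holomorphic function
\[
\Sigma(\zeta)=\sum_{n\in\ZZ}e(\zeta_n)=\frac{\lambda\pi^2}{\sin^2\pi\zeta}+O(\lambda^2)
\]
is nonzero at $\zeta=3i$ if $N$ is large. We fix such an $N$.

On the other hand, $\eta'(\zeta)=a\zeta+b+O(1/\zeta)$ near infinity, and $\eta'(\zeta_n)=\eta'(\zeta)+n$ when $\operatorname{Im}\zeta$ is large. Hence $a=1$, and $\zeta_n-n$ has the same limit $\eta'(\zeta)-b$ as $n\to+\infty$ and as $n\to-\infty$. The difference of these limits is $\Sigma(\zeta)$. So $\Sigma$ vanishes identically, a contradiction.
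\end{proof}

\subsection{Holonomy and Donaldson--Thomas invariants}

For a power series $h$ without constant term, let $\ep(h)$ be the Euler characteristic of $\wh\phi_h$, taken in the chart $X=M=\CC^n$. For a polynomial, it is $1$ minus the Euler characteristic of the Milnor fibre. By Theorem \ref{thm:formal} and Proposition \ref{prop:hyp}, it is unchanged by formal changes of coordinates and by adding a product $uw$ of two new variables.

\begin{lemma}\label{lem:orders}
In one variable, $\ep(h)$ determines $\ord h$. If $h(x,z)=z\,d(x)+z^2U(x,z)$ with $d(0)=0$ and $U$ a unit, then $\ep(h)$ determines $\ord d$. Infinite orders are allowed.
\end{lemma}

\begin{proof}
In one variable, $\ep(x^m)=1-m$ and $\ep(0)=1$. In the second case, the critical value of $h$ with respect to $z$ is a unit times $d(x)^2$. By the splitting lemma, $h$ is equivalent to $z^2+x^{2m}$ if $\ord d=m$, and to $z^2$ if $d=0$. The corresponding values of $\ep$ are $2m-1$ and $-1$.
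\end{proof}

Let $\Gamma$ be a finite simple bipartite graph with vertex set $I=I_+\sqcup I_-$. Write its edges as $e=(i,j)$ with $i\in I_+$ and $j\in I_-$. The quiver $Q_\Gamma$ has a vertex $o$, and three vertices $i,i',i''$ for each $i\in I$. Its arrows are
\[
o\to i\ \ (i\in I_+),\qquad j\to o\ \ (j\in I_-),\qquad i\xrightarrow{z_e}j\ \ (e=(i,j)),\qquad i\to i'\to i''\xrightarrow{x_i}i\ \ (i\in I).
\]
It has no loops or $2$-cycles. The unnamed arrows form a spanning tree, and each named arrow closes an oriented triangle with two tree arrows.

For $K\subset J\subset I$, let $\bv_{J,K}$ be the dimension vector which is $1$ at $o$, on $J$, and at $i',i''$ for $i\in K$, and which is $0$ elsewhere. Let $t$ be the product of the tree arrows in its support. It is a semi-invariant, and we let $\theta_{J,K}$ be the stability parameter given by its weight \cite{Ki}.

An invariant Laurent monomial is determined by the exponents of the named arrows, and it is the corresponding product of triangles. This has two consequences. First, the invariant ring is the polynomial ring on the triangles in the support, which we also denote by $x_i$ ($i\in K$) and $z_e$ ($e\subset J$). Second, every semi-invariant with the weight of $t^n$ is $t^n$ times an invariant. So the semistable locus is $\{t\neq0\}$. The group $G_\bv/\CC^\times$ acts freely on it, the quotient is the affine space with coordinates $x_i,z_e$, and the only nilpotent point is the origin. Therefore, for any potential $\Psi$,
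\begin{equation}\label{DTep}
DT_\Psi(\theta_{J,K},\bv_{J,K})=\pm\,\ep(f_{J,K}),
\end{equation}
with a sign independent of $\Psi$. Here $f(x,z)$ is the trace of $\Psi$ in dimension vector $(1,\dots,1)$, and $f_{J,K}$ is its restriction to the above variables.

A cycle containing no arrow $z_e$ stays in one triangle $x_i$. A cycle containing exactly one such arrow $z_{(i,j)}$ involves no triangles $x$ other than $x_i$ and $x_j$. Hence
\begin{equation}\label{shape}
f\equiv\sum_if_i(x_i)+\sum_{e=(i,j)}z_e\,g_e(x_i,x_j)\pmod{(z)^2}.
\end{equation}

Suppose that a formal diffeomorphism $\varphi_e$ is given for each edge $e=(i,j)$. We regard it as the transport $x_j=\varphi_e(x_i)$ from $i$ to $j$, with the inverse transport from $j$ to $i$. Every cycle of $\Gamma$ then has a \emph{holonomy}.

\begin{prop}\label{prop:holonomy}
Let the $\varphi_e$ have real coefficients, and let $\Phi$ be the potential on $Q_\Gamma$ obtained by reading each monomial of
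\[
\sum_{e=(i,j)}\Big(z_e\big(x_j-\varphi_e(x_i)\big)+z_e^2\Big)
\]
as a cycle. Let $\Psi$ be an analytic potential with the same invariants \eqref{DTep} for all $K\subset J\subset I$. Then there are convergent diffeomorphisms $\varphi'_e$ whose holonomy around each chordless cycle of $\Gamma$ has the same contact order as that of the $\varphi_e$.
\end{prop}

\begin{proof}
The series $f$ of $\Psi$ converges. We compare it with that of $\Phi$, using Lemma \ref{lem:orders} repeatedly. Taking $J=K=\{i\}$ shows that $f_i=0$. Now let $J=\{i,j\}$ be an edge $e$. Taking $K=\emptyset$ shows that $f$ has order $2$ on the $z_e$-axis. Taking $K=\{i\}$ and $K=\{j\}$ then shows that $g_e(x_i,0)$ and $g_e(0,x_j)$ have order $1$. So $\{g_e=0\}$ is the graph of a convergent diffeomorphism $\varphi'_e$.

Let $J$ be the vertex set of a chordless cycle with consecutive edges $e_1,\dots,e_n$, starting and ending at $i_0$. The following computation applies to both $\Phi$ and $\Psi$. The functions $x=x_{i_0}$ and $w_a=g_{e_a}$ for $a<n$ can replace the coordinates $x_i$, $i\in J$. Write
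\[
g_{e_n}=d(x)+\sum_{a<n}w_ah_a(x,w).
\]
The equations $w=0$ transport $x$ along $e_1,\dots,e_{n-1}$, so $\ord d$ is the contact order of the holonomy. Put $z=z_{e_n}$ and $u_a=z_{e_a}+zh_a$. By \eqref{shape},
\[
f_{J,J}\equiv\sum_{a<n}u_aw_a+z\,d(x)\pmod{(u,z)^2}.
\]
The Hessian in the variables $(u,w)$ is nondegenerate. By the splitting lemma with parameters $(x,z)$, the series $f_{J,J}$ is equivalent to $\sum u_aw_a+h(x,z)$, where $h$ is the critical value with respect to $(u,w)$. For $z=0$, the critical point is $u=w=0$. Therefore $h=z\,d(x)+z^2U(x,z)$ for some series $U$.

For $\Phi$, the omitted terms are $z^2+\sum_a(u_a-zh_a)^2$. This gives $U(0,0)=1+\sum_ah_a(0)^2$, which is nonzero because the $h_a(0)$ are real. Taking $K=J\setminus\{i_0\}$ amounts to setting $x=0$, and shows that $h(0,z)$ has order $2$ for $\Psi$ as well. So $U$ is a unit in both cases. Finally, $K=J$ shows that $\ord d$ is the same for $\Phi$ and $\Psi$.
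\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:new}]
Let $L\geq3$ bound the lengths of the words in Lemma \ref{lem:diffeo}, and put $I_+=\{1,\dots,L\}$. For each ordered pair $a\neq b$ in $I_+$ and each $s\in\{1,\delta,\tau,\rho,\eta\}$, take a vertex $j\in I_-$ joined only to $a$ and $b$. Put $\varphi_{(a,j)}=s$ and $\varphi_{(b,j)}=1$, so that the transport from $a$ to $b$ through $j$ is $s$. Every simple cycle of this graph $\Gamma$ is chordless, since the vertices in $I_-$ have degree two. Let $Q=Q_\Gamma$, and let $\Phi$ be as in Proposition \ref{prop:holonomy}.

Suppose that an analytic potential has the same invariants \eqref{DTep}. Proposition \ref{prop:holonomy} gives convergent transports $s_{ba}$ from $a$ to $b$, whose holonomy is trivial on each simple cycle on which the formal holonomy is trivial. For distinct $a,b,c$, we thus have
\[
1_{ab}1_{ba}=\mathrm{id},\qquad s_{ca}=1_{cb}\,s_{ba}=s_{cb}\,1_{ba}.
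\]
By these relations for $s=1$, convergent changes of the coordinates $x_a$ make all $1_{ba}$ the identity. The remaining relations then show that $s_{ba}$ does not depend on $(a,b)$. We obtain four convergent diffeomorphisms $\delta',\tau',\rho',\eta'$.

Each word of Lemma \ref{lem:diffeo}, padded with identities to length $L$, is the holonomy of a simple cycle through $1,\dots,L$. So it has the same contact order for $\delta',\tau',\rho',\eta'$ as for $\delta,\tau,\rho,\eta$. This contradicts the lemma.
\end{proof}

\end{document}
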